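\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\EF}{E_{\rm F}}
\newcommand{\kF}{k_{\rm F}}
\newcommand{\Tc}{T_{\rm c}^0}
\newcommand{\hF}{h_{\rm FFLO}}
\newcommand{\hP}{h_{\rm PS}}

\begin{document}
\title{FFLO instability of a lattice Fermi gas without an anisotropy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analytically study the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) instability of a spin-imbalanced Fermi gas in a cubic optical lattice. Numerical work in the Hartree-shifted Nozi\`eres-Schmitt-Rink theory has indicated that this instability overcomes pairing fluctuations and phase separation only above a threshold anisotropy of the Fermi surface. We show, in the same theory, that there is no threshold in the weak-coupling regime. Both obstacles are overcome at every filling $0<n<1$ in an interval below the tricritical temperature $T^*$. In the dilute limit they are overcome at every $0<T<T^*$, although the Fermi surface becomes spherical. There the relative effect of critical fluctuations on the polarization vanishes faster than any power of $n$ at fixed interaction. We also show that phase separation is preempted at all $0<T<T^*$ for $n\lesssim0.29$, and we identify the ordered state that branches from the normal state near $T^*$. The main tool is an exact identity for the anisotropy of the lattice pair susceptibility.
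\end{abstract}
\maketitle

\section{Introduction}

Signatures of the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state \cite{FF,LO}, in which Cooper pairs carry a momentum ${\bm Q}\ne0$, have been reported in several clean superconductors \cite{Matsuda,Mayaffre}. A spin-imbalanced Fermi gas has neither disorder nor orbital pair breaking, and should be an even better setting for it. In three dimensions, however, two obstacles arise. First, rotational symmetry makes a whole sphere of pair momenta critical at once, and thermal pairing fluctuations then remove the second-order transition \cite{Shimahara98,Ohashi,Radzihovsky,Zdybel}. Second, the gas can separate into a BCS (Bardeen-Cooper-Schrieffer) superfluid and a polarized normal fluid, which is what experiments find \cite{Partridge,Shin}.

Mean-field calculations give a large FFLO region in a cubic optical lattice \cite{Koponen,Loh,Rosenberg}. Kawamura and Ohashi \cite{KO} treated both obstacles in this lattice with a Hartree-shifted version (HNSR) of the Nozi\`eres-Schmitt-Rink theory \cite{NSR}. Their numerical solution at $U/(6t)=0.4$ restores the FFLO transition, but only conditionally. The transition is hidden by phase separation at the filling $n=0.3$ and becomes accessible at $n=0.305$--$0.31$. They concluded that the Fermi surface must be sufficiently far from a sphere. More recent work has addressed the zero-temperature critical behavior in a lattice \cite{Pirolo}, and has found the single-plane-wave state to be unstable in the unitary lattice gas \cite{Sun}. To our knowledge, whether a minimum anisotropy is needed has not been settled.

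In this paper we show that no minimum anisotropy is needed at weak coupling. Let $\Tc$ be the transition temperature of the balanced gas, $\EF$ the Fermi energy, and $T^*\simeq0.56\Tc$ the tricritical temperature. We obtain the following results within the HNSR theory.
\begin{enumerate}
\item[(1)] For each fixed $T/\Tc$ with $0<T<T^*$ there is $n_0>0$ such that both obstacles are overcome for all $n<n_0$ and all $0<U\le6t$. The critical fluctuations change the polarization by a fraction at most of order $(\Tc/\EF)^2\,t/\EF$.
\item[(2)] For every filling $0<n<1$ there is an interval of $T/\Tc$ below the tricritical value in which both obstacles are overcome for small $U$.
\item[(3)] For $n\lesssim0.29$, which is the range where Ref.~\cite{KO} suggests failure, the FFLO instability precedes phase separation at each $0<T<T^*$ for small $U$.
\end{enumerate}
Here ``overcome'' has the meaning used in Ref.~\cite{KO}: the number equation is finite on the FFLO line, and this line is reached from the normal state before phase separation. We also determine, near $T^*$, which combination of the six critical momenta condenses. This question was left open in Ref.~\cite{KO}.

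Two ingredients are classical. For a spherical Fermi surface, the mean-field FFLO line is known to lie above the first-order BCS line \cite{FF,LO,SaintJames}. Near $T^*$, the gradient expansion and the role of the fourth moment of the Fermi velocity are known from Refs.~\cite{Buzdin,Houzet,Combescot,Denisov}. What we add is an exact identity that fixes the sign and size of the lattice anisotropy, and inequalities for the cubic band that hold over whole ranges of filling and temperature.

Section II collects the HNSR equations and their weak-coupling forms. Section III treats the fluctuations, the phase separation, and the ordered state, in this order. We set $\hbar=k_{\rm B}=1$, the lattice constant to unity, and $2t=1$, except where $t$ is displayed.

\section{Formulation}

\subsection{Model and HNSR equations}

We consider the attractive Hubbard model with nearest-neighbor hopping,
\begin{equation}
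\hat H=\sum_{{\bm k},\sigma}(\ep_{\bm k}-\mu_\sigma)\hat c^\dagger_{{\bm k}\sigma}\hat c_{{\bm k}\sigma}-U\sum_j\hat n_{j\up}\hat n_{j\down},
\qquad \ep_{\bm k}=-\sum_{i=1}^3\cos k_i .
\end{equation}
We write the Hartree-shifted chemical potentials as $\tilde\mu_{\up,\down}=-m\pm h$ with $0<m<3$, and put $\xi_{{\bm k}\sigma}=\ep_{\bm k}-\tilde\mu_\sigma$. The Fermi energy is $\EF=3-m$, and $\kF\equiv\sqrt{2\EF}$. The density of states per spin at the Fermi level is $N_0$. We label $m$ by the filling $n$ of the corresponding ideal Fermi sea, so that $m=0$ is half filling. All precise statements refer to $m$.

With $f$ the Fermi function, the pair susceptibility of the normal state is
\begin{equation}
\Pi({\bm q},i\nu)=\sum_{\bm k}
\frac{1-f(\xi_{{\bm k}+{\bm q}/2,\up})-f(\xi_{-{\bm k}+{\bm q}/2,\down})}
{\xi_{{\bm k}+{\bm q}/2,\up}+\xi_{-{\bm k}+{\bm q}/2,\down}-i\nu}.
\label{Pi}
\end{equation}
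The HNSR number equation reads \cite{KO}
\begin{equation}
N_\sigma=\sum_{\bm k}f(\xi_{{\bm k}\sigma})
+T\sum_{{\bm q},\nu,\sigma'}\frac{U^2\Pi}{1-U\Pi}\,
\frac{\partial\Pi}{\partial\tilde\mu_{\sigma'}}
\frac{\partial\tilde\mu_{\sigma'}}{\partial\mu_\sigma},
\label{number}
\end{equation}
where $\partial\tilde\mu_{\sigma'}/\partial\mu_\sigma=\delta_{\sigma\sigma'}+O(UN_0)$. The normal state exists as long as
\begin{equation}
\alpha({\bm q})\equiv\frac1{N_0}\Big[\frac1U-\Pi({\bm q},0)\Big]
\end{equation}
is positive for all ${\bm q}$.

By cubic symmetry, $\alpha$ is a symmetric function of $y_i=\sin^2(q_i/2)$. In terms of fermion Matsubara frequencies $\omega$,
\begin{align}
&\Pi({\bm q},0)=\sum_{\bm k}F_1(\zeta,\eta),\qquad
F_l(\zeta,\eta)=T\sum_\omega\big\{\zeta^2+[\omega+i(\eta-h)]^2\big\}^{-l},
\label{F}\\
&\zeta=m-\sum_i\sqrt{1-y_i}\,\cos k_i,\qquad \eta=\sum_i\sqrt{y_i}\,\sin k_i .
\label{zeta}
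\end{align}

\subsection{Weak-coupling forms}

We hold $T/\Tc$ fixed, take $h$ of order $\Tc$, and consider two limits:
\begin{itemize}
\item[(W)] $U\to0$ at fixed $m$.
\item[(D)] $\EF\to0$ with $0<U\le6t$.
\end{itemize}
The bound in (D) keeps $U$ below the two-body binding threshold, $7.9t$, and keeps the Hartree equation free of a density instability. In (D) the scattering length $a_s$ is thus negative and bounded, and $\Tc/\EF\propto\exp(-\pi/2\kF|a_s|)$. In both limits $\Tc/\EF\to0$ and $UN_0\to0$.

Define
\begin{align}
A(x)&=\ln\frac{T}{\Tc}+2\pi T\sum_{\omega>0}\Big[\frac1\omega-{\rm Re}\frac1{\omega+ix}\Big],\\
\phi(\epsilon)&=\tfrac12[A(h+\epsilon)+A(h-\epsilon)].
\end{align}
The function $A$ is even and analytic, and increases with $|x|$ without bound. Integrating Eq.~(\ref{F}) over $\zeta$ gives the standard limit \cite{Shimahara94}
\begin{equation}
\alpha({\bm q})\to\langle\phi({\bm v}\cdot{\bm q}/2)\rangle,\qquad v_i=\sin k_i,
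\label{alpha}
\end{equation}
uniformly for bounded $\kF|{\bm q}|/T$. The brackets denote the Fermi-surface average with the weight $\delta(\ep_{\bm k}+m)$. Larger momenta never become critical (Appendix A).

The mean-field potential of the uniform BCS state has the limit \cite{Sarma,Maki}
\begin{equation}
\frac{\Omega(\Delta)-\Omega(0)}{N_0}=\Delta^2\ln\frac T{\Tc}
+2\pi T\sum_{\omega>0}\Big[\frac{\Delta^2}{\omega}-2\,{\rm Re}\big(\sqrt{z^2+\Delta^2}-z\big)\Big],
\label{BCS}
\end{equation}
where $z=\omega+ih$. The Hartree shifts of the two states differ by $O(UN_0\Tc)$, so they drop out in both limits.

For a probability density $p$ on $[0,1]$, let
\begin{equation}
\Phi_p(s)=\int_0^1p(u)\phi(su)\,du .
\end{equation}
The flat density gives $\Phi_1$. This is Eq.~(\ref{alpha}) for a Fermi sphere, with $s=\kF|{\bm q}|/2$, and hence the limit of $\alpha$ in (D). The elementary integral
\begin{equation}
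\frac2\pi\int_{-1}^1\frac{\sqrt{1-u^2}\,du}{z+i\Delta u}=\frac{2(\sqrt{z^2+\Delta^2}-z)}{\Delta^2}
\end{equation}
puts Eq.~(\ref{BCS}) in the same form:
\begin{equation}
\Omega(\Delta)-\Omega(0)=N_0\Delta^2\,\Phi_w(\Delta),\qquad w(u)=\frac4\pi\sqrt{1-u^2}.
\label{semi}
\end{equation}

\subsection{Phase boundaries}

The FFLO field $\hF$ is the largest $h$ with $\min_{\bm q}\alpha=0$. Phase separation sets in at the first-order field $\hP$, the largest $h$ with $\min_\Delta\Phi_w=0$. These are the definitions of Ref.~\cite{KO}.

Let $h_0$ solve $A(h_0)=0$, so that $\hF,\hP\ge h_0$. We use the well-known properties of the uniform problem \cite{Sarma,Maki}; see Ref.~\cite{Lemm} for a rigorous treatment of the first-order transition. The tricritical point is fixed by $A=A''=0$, which gives $h^*=1.911T^*$. For $T<T^*$ one has $A''(h_0)<0$, and the minimum of $\Phi_w$ at $\hP$ lies at some $\bar\Delta>0$. Since $A''(h_0)<0$, a small ${\bm q}$ lowers $\alpha$ at $h_0$. Hence $\hF>h_0$, and the instability has ${\bm Q}\ne0$.

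\section{FFLO instability in the cubic lattice}

\subsection{Stability against pairing fluctuations}

Let $h=\hF$. The numerator in Eq.~(\ref{Pi}) has the sign of the sum of the two energies. Therefore ${\rm Re}\,\Pi({\bm q},i\nu)<\Pi({\bm q},0)\le1/U$ for $\nu\ne0$. The summand in Eq.~(\ref{number}) falls off as $\nu^{-2}$, so only the static term near the zeros of $\alpha$ can diverge.

Call $\delta N_{\rm cr}$ the static contribution from a ball $\kF|{\bm q}|\le LT$, with $L$ fixed and large enough to enclose all zeros. Differentiating Eq.~(\ref{F}) gives $|\partial\Pi/\partial\tilde\mu_\sigma|\le CN_0/T$, and thus
\begin{equation}
|\delta N_{\rm cr}|\le C\int_{\kF|{\bm q}|\le LT}\frac{d^3q}{\alpha({\bm q})}.
\label{dN}
\end{equation}
Here and below, $C$ and $c$ are positive constants that depend on $T/\Tc$, and in (W) on $m$, but stay fixed as the limit is taken. For an isotropic gas this integral diverges. Knowing that $\alpha$ has cubic symmetry is not enough to make it converge, because the zeros could still be degenerate. We need a lower bound on the angular variation of $\alpha$.

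\subsubsection{Exact identity for the anisotropy}

The arguments $(\zeta,\eta)$ in Eq.~(\ref{F}) stay in a bounded region. We cut $F_1$ off smoothly outside it and expand it in the waves $e^{i\lambda(m-\zeta)+i\tau\eta}$. The ${\bm k}$-sum of each wave factorizes into Bessel functions,
\begin{equation}
\sum_{\bm k}e^{i\lambda(m-\zeta)+i\tau\eta}=\prod_{i=1}^3J_0(\rho_i),\qquad
\rho_i^2=\lambda^2+(\tau^2-\lambda^2)y_i .
\end{equation}
Using $J_0'=-J_1$ and Lommel's integral \cite{Watson},
\begin{equation}
\int_0^1rJ_1(ar)J_1(br)\,dr=\frac{bJ_1(a)J_0(b)-aJ_0(a)J_1(b)}{a^2-b^2},
\end{equation}
we find
\begin{equation}
(\partial_{y_1}-\partial_{y_2})J_0(\rho_1)J_0(\rho_2)
=-\frac{(\tau^2-\lambda^2)^2}{2}(y_1-y_2)\int_0^1r\,\frac{J_1(r\rho_1)}{\rho_1}\frac{J_1(r\rho_2)}{\rho_2}\,dr .
\label{lommel}
\end{equation}

Now $2\pi rJ_1(r\rho)/\rho$ is the Fourier transform of a disk of radius $r$. The integral in Eq.~(\ref{lommel}), multiplied by $J_0(\rho_3)$, therefore equals $(2\pi)^{-2}\int d\mathcal M\,e^{i\lambda(m-\zeta)+i\tau\eta}$. In this expression $(\cos k_i,\sin k_i)$ in Eq.~(\ref{zeta}) is replaced, for $i=1,2$, by a point ${\bm z}_i$ of the unit disk. The measure is positive:
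\begin{equation}
d\mathcal M=\ln\frac1{\max(|{\bm z}_1|,|{\bm z}_2|)}\;d^2z_1\,d^2z_2\,\frac{dk_3}{2\pi}.
\end{equation}

The factor $\tau^2-\lambda^2$ acts on $F_1$ as $\partial_\zeta^2-\partial_\eta^2=4\partial_+\partial_-$, where $\partial_\pm$ differentiates with respect to $\zeta\pm\eta$. Each term of $F_1$ is a product of two propagators, one in $\zeta+\eta$ and one in $\zeta-\eta$. Hence $(\partial_\zeta^2-\partial_\eta^2)^2F_1=64F_3$, and
\begin{equation}
(\partial_{y_1}-\partial_{y_2})\alpha=-(y_1-y_2)\Lambda,\qquad
\Lambda=-\frac8{\pi^2N_0}\int d\mathcal M\,F_3(\zeta,\eta).
\label{identity}
\end{equation}
This identity is exact for all $U$, $T>0$, $m$, and $h$.

Suppose that $\Lambda\ge\Lambda_0>0$ on a simplex $y_1+y_2+y_3=Y$. By Eq.~(\ref{identity}), the function $\alpha-\Lambda_0\sum_{i<j}y_iy_j$ cannot increase when weight is moved from a smaller $y_j$ to a larger $y_i$. Two such moves lead to a vertex, so
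\begin{equation}
\alpha(y_1,y_2,y_3)\ge\alpha(Y,0,0)+\Lambda_0\sum_{i<j}y_iy_j .
\label{schur}
\end{equation}

It remains to find the sign of $\Lambda$. The kernel $F_3$ is concentrated at $|\zeta|\lesssim T$ and decays as $|\zeta|^{-5}$. Its integral is $\int d\zeta\,F_3=-A''''(h-\eta)/64$. In both limits we therefore have
\begin{equation}
\Lambda\simeq\frac1{8\pi^2N_0}\int d\mathcal M\,\delta(\zeta)\,\phi''''(\eta).
\label{Lambda}
\end{equation}
The anisotropy appears here as an explicit factor, not as a small difference of two approximate quantities. This is what allows us to take the limit (D), where it tends to zero.

\subsubsection{Any filling, near $T^*$}

Appendix B shows that $\hF\to h^*$ as $T\to T^*$, that the zeros of $\alpha$ move to $\kF|{\bm q}|\ll T$, and that $A''''(h^*)>0$. For $T$ close enough to $T^*$, we thus have $\phi''''(\eta)>0$ for all $\eta$ that occur on the simplices through and near these zeros. The measure $d\mathcal M\,\delta(\zeta)$ has positive mass for every $0<m<3$. Hence $\Lambda\ge c/T^4$ there in the limit (W).

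\subsubsection{Dilute lattice, any temperature}

In the limit (D), write $e_i=1-|{\bm z}_i|$. Let $u_1,u_2$ be the second components of ${\bm z}_1,{\bm z}_2$, and $u_3=k_3$. To leading order, $\zeta=e_1+e_2+|{\bm u}|^2/2-\EF$, and the weight in $d\mathcal M$ is $\min(e_1,e_2)$. Integrating over $e_1,e_2\ge0$ gives
\begin{equation}
d\mathcal M\,\delta(\zeta)\to\frac1{8\pi}\big(\EF-|{\bm u}|^2/2\big)^2d^3u,\qquad|{\bm u}|\le\kF .
\end{equation}
With $N_0=\kF/2\pi^2$ and $s=\kF\sqrt Y$, Eq.~(\ref{Lambda}) becomes
\begin{align}
\Lambda&\simeq\frac{\EF^3}{24}\int_0^1(1-u^2)^3\phi''''(su)\,du\nonumber\\
&=\frac{\EF^3}{24s^4}\Big[48\phi(s)+\int_0^1(72-360u^2)\phi(su)\,du\Big].
\label{dilute}
\end{align}
The second line follows from four integrations by parts.

The zeros of $\alpha$ approach spheres $s=s_0>0$, where $s_0$ is a global minimum point of $\Phi_1$. Put
\begin{equation}
H(s)=\Phi_1(s)-\Phi_1(s_0)\ge0,\qquad\text{so that}\qquad
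\phi(su)-\Phi_1(s_0)=\frac{d}{du}[uH(su)].
\label{H}
\end{equation}
The bracket in Eq.~(\ref{dilute}) vanishes for constant $\phi$. Inserting Eq.~(\ref{H}) and using $H(s_0)=H'(s_0)=0$, we obtain
\begin{equation}
\Lambda(s_0)\simeq\frac{30\EF^3}{s_0^4}\,I,\qquad I=\int_0^1u^2H(s_0u)\,du .
\end{equation}
Since $H$ is nonnegative, analytic, and not constant, $I>0$. This holds at every $0<T<T^*$. On the critical sphere, the cost of turning ${\bm q}$ away from an axis is then
\begin{equation}
\alpha({\bm q})-\alpha_{\rm axis}\simeq\frac{15}2\,\EF\,I\sum_{i<j}\hat q_i^2\hat q_j^2,
\qquad \hat q_i^2\equiv y_i/Y .
\end{equation}

\subsubsection{Size of the critical fluctuations}

In both regimes, Eq.~(\ref{schur}) now gives
\begin{equation}
\alpha({\bm q})\ge g(s)+c\,\EF\sum_{i<j}\hat q_i^2\hat q_j^2
\label{lower}
\end{equation}
on shells around the zeros, where $g\ge0$ is $\alpha$ on a cubic axis. Outside these shells $\alpha\ge c$. In particular, ${\bm Q}$ lies along a cubic axis.

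The angular sum in Eq.~(\ref{lower}) vanishes only in the six axial directions, and it does so quadratically. The angular integral of $1/\alpha$ is therefore at most $(C/\EF)\ln(1+1/g)$. As a function of $s/T$, $g$ converges in a complex neighborhood of each shell to a nonconstant analytic function. It thus has a bounded number of zeros there, counted with multiplicity, and $\int d(s/T)\ln(1+1/g)$ stays bounded. Equation (\ref{dN}) then gives $|\delta N_{\rm cr}|\le C(T/\kF)^3/\EF$.

The population difference of the ideal gas is $2N_0h$, which is of order $\kF T$. Restoring $t$, we arrive at
\begin{equation}
\frac{|\delta N_{\rm cr}|}{2N_0h}\le C\Big(\frac{\Tc}{\EF}\Big)^2\frac t{\EF}.
\label{main}
\end{equation}
The number equation is therefore finite on the FFLO line, and the term that diverges in the isotropic gas is a vanishing fraction of the polarization.

Equation (\ref{main}) also shows why a nearly spherical Fermi surface is not an obstacle. The anisotropy $\EF/t\propto n^{2/3}$ decreases as a power of the filling. At fixed $U$, the ratio $\Tc/\EF$ decreases exponentially in $n^{-1/3}$. The right-hand side of Eq.~(\ref{main}) thus vanishes faster than any power of $n$. The remaining terms of Eq.~(\ref{number}) are finite and noncritical. We do not need their size and do not estimate it.

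\subsection{Competition with phase separation}

We now show that $\min_{\bm q}\alpha<0$ at $h=\hP$, which implies $\hF>\hP$. We take ${\bm q}$ along the first axis. Then $\alpha=\Phi_p(s)$, where $p$ is the density of $|v_1|/\max|v_1|$ on the Fermi surface and $s=|q|\max|v_1|/2$.

\subsubsection{Comparison at all temperatures}

Following Khinchin's representation of monotone densities \cite{Feller}, we compare each density with the flat one. For any monotone $p$, Eq.~(\ref{H}) and an integration by parts give
\begin{equation}
\Phi_p(s)-\min\Phi_1=\lim_{u\to1}p(u)H(su)-\int_0^1uH(su)\,dp(u).
\label{parts}
\end{equation}

First apply this to $w$, which decreases to $w(1)=0$. The right-hand side is positive for every $s>0$. At $h=\hP$ we get
\begin{equation}
\min\Phi_1<\Phi_w(\bar\Delta)=0 .
\label{sphere}
\end{equation}
Since $\alpha\to\Phi_1$ in the limit (D), Eqs.~(\ref{main}) and (\ref{sphere}) establish result (1).

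Next let $p$ be nondecreasing and not constant, and choose $s=s_0$. Here $s_0>0$, because $\Phi_1(0)=A(\hP)\ge0$. The boundary term vanishes, because $H(s_0u)=O((1-u)^2)$ and $p$ is monotone and integrable. The integral is positive. Hence
\begin{equation}
\min_{\bm q}\alpha\le\Phi_p(s_0)<\min\Phi_1<0 .
\label{chain}
\end{equation}
The same argument, applied at the critical field of the Fermi sphere, shows that $\hF/\Tc$ is strictly larger than in the isotropic gas.

We check the monotonicity of $p$ for the cubic band. On the Fermi surface, $k_1$ has a density proportional to $N_2(m-\cos k_1)$, where $N_2$ is the square-lattice density of states. It vanishes for $|E|>2$. For $|E|\le2$,
\begin{equation}
\pi^2N_2(E)=K(x)=\int_0^\infty\frac{dr}{\sqrt{(1+r^2)(x^2+r^2)}},\qquad x=|E|/2 .
\end{equation}
Differentiating under the integral gives $0<-xK'\le\int_0^\infty x^2(x^2+r^2)^{-3/2}dr=1$. Thus $K+\ln x$ increases on $(0,1]$, from its limit $\ln4$ to the value $\pi/2$. It follows that
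\begin{equation}
0\le K-\ln\frac4x\le\frac\pi2-\ln4<0.185,\qquad
-\frac{K'}K\le\frac1{x\ln(4/x)} .
\label{K}
\end{equation}

With $\gamma=\sqrt{1-v_1^2}$, the density of $|v_1|$ is proportional to
\begin{equation}
\frac{N_2(m-\gamma)}\gamma+\frac{N_2(m+\gamma)}\gamma .
\end{equation}
The second term is nonincreasing in $\gamma$. For $m\ge1.31$, the first term involves only $x\ge0.155$, where $x\ln(4/x)>1/2$. On its support, Eq.~(\ref{K}) then gives
\begin{equation}
\frac{d}{d\gamma}\ln\frac{N_2(m-\gamma)}\gamma=-\frac{K'}{2K}-\frac1\gamma<0 .
\end{equation}
So $p$ increases with $|v_1|$, and Eq.~(\ref{chain}) holds for all $m\ge1.31$, that is, for $n\lesssim0.29$. This is result (3).

\subsubsection{Higher fillings}

Near the van Hove filling $m=1$, the density $p$ is not monotone, and we use the expansion around $T^*$. By Appendix B, the relevant values of $s$ and $\bar\Delta$ are small there. With $A_2=-A''(h)/2$ and $A_4=A''''(h)/24>0$,
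\begin{equation}
\phi(\epsilon)=A(h)-A_2\epsilon^2+A_4\epsilon^4+O(\epsilon^6).
\end{equation}
A first-order transition requires $A_2>0$. For any density $p$ we then have
\begin{equation}
\min_s\Phi_p=A(h)-\frac{A_2^2}{4A_4\kappa_p}+O(A_2^3),
\end{equation}
where $\kappa_p$ is the fourth moment of $p$ divided by the square of its second moment.

The semicircle has $\kappa_w=2$. For the lattice, put $\kappa=\langle v_1^4\rangle/\langle v_1^2\rangle^2$. At $h=\hP$,
\begin{equation}
\min_s\Phi_p=\frac{A_2^2}{4A_4}\Big(\frac12-\frac1\kappa\Big)+O(A_2^3).
\end{equation}
Appendix C proves that $\kappa<2$ for all $0<m<1.31$, including the van Hove point. So $\hF>\hP$ in an interval below $T^*$ at these fillings as well. Together with Eqs.~(\ref{chain}) and (\ref{main}), this establishes result (2).

\subsubsection{Consequence at fixed filling}

In the HNSR theory, both $\hF$ and $\hP$ are fixed by mean-field conditions. Fluctuations enter only when Eq.~(\ref{number}) converts the chemical potentials into a filling and a polarization. This conversion cannot reverse the order of the two boundaries. If $\hF>\hP$, then $1-U\Pi({\bm q},0)$ is negative on an open set of momenta at $\hP$. No normal state exists there that could coexist with the BCS state. The normal phase ends on the FFLO line, in the temperature-polarization plane as well as in the temperature-field plane.

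The threshold reported in Ref.~\cite{KO} therefore cannot persist as $U\to0$. At their value $U=2.4t$, result (1) shows that phase separation does not hide the FFLO line at sufficiently low filling. Our statements are asymptotic, and we have not evaluated the equations at their particular point $n=0.3$.

\subsection{Ordered state near $T^*$}

Let $\Delta_{\pm i}$ be the amplitudes of the six critical waves $\pm Q{\bm e}_i$, and take the limit (W). For momenta with ${\bm q}_1+{\bm q}_3={\bm q}_2+{\bm q}_4$, put $\epsilon_j={\bm v}\cdot{\bm q}_j/2$ and $z_j=\omega+i(h+\epsilon_j)$. The quartic vertex of the Landau expansion \cite{LO,Combescot}, divided by $N_0$, is
\begin{equation}
2\pi T\sum_{\omega>0}{\rm Re}\Big\langle\frac{z_1+z_3}{8z_1z_2z_3z_4}\Big\rangle
\simeq-\frac{A_2}4+\frac{A_4}8\Big\langle2(\epsilon_1+\epsilon_3)^2+\sum_j\epsilon_j^2\Big\rangle .
\end{equation}
On the critical waves, $\langle\epsilon_j^2\rangle=A_2/(2A_4\kappa)$. The vertex is then $A_2/4\kappa$ times $3-\kappa$, $2-\kappa$, or $1-\kappa$, for parallel, perpendicular, or opposite ${\bm q}_1$ and ${\bm q}_3$. With $R_i=|\Delta_{+i}|^2+|\Delta_{-i}|^2$, the quartic term is $N_0A_2/4\kappa$ times
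\begin{equation}
(3-\kappa)\sum_{i,\pm}|\Delta_{\pm i}|^4+4(2-\kappa)\sum_{i<j}R_iR_j
-4(\kappa-1)\Big|\sum_i\Delta_{+i}\Delta_{-i}\Big|^2 .
\end{equation}

At fixed $R_i$, this is smallest when $|\Delta_{+i}|=|\Delta_{-i}|$ and the products $\Delta_{+i}\Delta_{-i}$ share one phase. It then equals
\begin{equation}
(5-3\kappa)\Big[\Big(\sum_iR_i\Big)^2-\frac12\sum_iR_i^2\Big].
\end{equation}
There are two cases.

If $\kappa<5/3$, the quartic term is positive and selects a single axis. The stable branch that grows continuously from $\hF$ is the Larkin-Ovchinnikov state $\Delta\propto\cos(Qx+\theta)$. Appendix C shows that this case holds at least for $m\le0.8$, that is, for $n\gtrsim0.55$. The stiffness of both Goldstone modes is, to leading order in the amplitude, proportional to the Hessian of $\alpha$ at ${\bm Q}$. This Hessian is positive radially because $A_2,A_4>0$, and transversely by Eq.~(\ref{lower}). The harmonic phase fluctuations are therefore finite in three dimensions. The single plane wave is not selected, in line with the finding of Ref.~\cite{Sun} at unitarity.

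If $\kappa>5/3$, the transition is already discontinuous in mean-field theory. This occurs at low filling, where $\kappa\to9/5$, as is known for the sphere \cite{Buzdin,Houzet,Combescot}. A modulated state then appears somewhat above $\hF$, and the line studied here and in Ref.~\cite{KO} is the stability limit of the normal state. The transition moves further away from $\hP$, so the conclusion of Sec.~III\,B is unaffected.

\section{Summary}

We have shown that, in the weak-coupling regime of the HNSR theory, the FFLO instability in a cubic lattice requires no minimum anisotropy of the Fermi surface. The exact identity (\ref{identity}) places the critical momenta on the cubic axes and gives them a positive transverse stiffness. This leads to the bound (\ref{main}) on the critical fluctuations. The comparison (\ref{chain}) and the inequality $\kappa<2$ show that the instability precedes phase separation. Both conclusions hold at every filling $0<n<1$ near $T^*$, and at every $0<T<T^*$ in the dilute limit. The second also holds at every $0<T<T^*$ for $n\lesssim0.29$.

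Several questions remain. Well below $T^*$, we have not proved the ordering of the boundaries for $n\gtrsim0.29$, where the numerical results of Ref.~\cite{KO} support it, nor the fluctuation bound outside the dilute regime. We have not determined how small $n$ or $U$ must be, and the dilute regime has a very low $\Tc$. Finally, the HNSR theory treats fluctuations at the Gaussian level. Interactions between them may make a continuous transition weakly first order \cite{Dalidovich}, and our results are not a proof of long-range order in the Hubbard model itself.

\appendix
\section{Large pair momenta}

Let $G_\sigma({\bm k},i\omega)=(i\omega-\xi_{{\bm k}\sigma})^{-1}$. Then, exactly,
\begin{equation}
2\Pi({\bm q},0)=T\sum_{{\bm k},\omega,\sigma}|G_\sigma({\bm k},i\omega)|^2
-T\sum_{{\bm k},\omega}|G_\up({\bm k}+{\bm q},i\omega)-G_\down({\bm k},i\omega)|^2 .
\end{equation}
The first sum consists of two zero-field susceptibilities at ${\bm q}=0$, and equals $2/U+O(N_0)$.

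Suppose that $\kF|{\bm q}|/T\to\infty$. For $m\ne0$, no nonzero translation maps a piece of the Fermi surface into the Fermi surface. Also, the velocity component along any fixed direction vanishes only on a set of measure zero. Hence $|\xi_{{\bm k}+{\bm q},\up}|/T\to\infty$ on all but a vanishing fraction of the Fermi surface.

In the second sum, keep only the terms with $|\xi_{{\bm k}\down}|,|\omega|\le LT$. Outside that vanishing fraction $G_\up$ is negligible, and these terms contribute $N_0[\ln L+O(1)]$. Since $L$ is arbitrary, $\alpha({\bm q})\to\infty$.

\section{Neighborhood of the tricritical point}

Set $T=T^*$ as the unit of energy, and take $h=h^*=1.911$. Since $A=A''=0$ there, the definition of $\phi$ gives
\begin{equation}
\phi(\epsilon)=-2\pi\epsilon^4\sum_{\omega>0}{\rm Re}\frac1{z^3(z^2+\epsilon^2)},\qquad z=\omega+ih^* .
\end{equation}
Let $0\le\epsilon\le h^*$. For $\omega=\pi$, the denominator has a phase between $144^\circ$ and $157^\circ$ and a modulus below $780$. The real part of this term is therefore below $-10^{-3}$. The other terms are bounded in total by $\sum_{\omega\ge3\pi}(0.95\,\omega^5)^{-1}<2\times10^{-5}$. Thus $A''''(h^*)>0$, and $\phi>0$ on $(0,h^*]$.

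For $\epsilon\ge h$, $\phi$ is increasing, because $A$ increases with $|x|$. So at the tricritical point $\phi>0$ for all $\epsilon\ne0$. The same monotonicity shows that, for any $h$, the minimum of $\phi$ lies at $|\epsilon|\le h$, where $\partial\phi/\partial h>0$. Hence $\min\phi$ increases strictly with $h$, and it diverges as $h\to\infty$.

Both $\alpha$ and $\Phi_w$ are averages of $\phi$, and they diverge at large arguments. At $T=T^*$ and $h\ge h^*$ they vanish only for $h=h^*$ and zero argument. As $T\to T^*$ we have $\hF,\hP\ge h_0\to h^*$. By continuity, both fields tend to $h^*$, and the minimizing $\kF|{\bm q}|/T$ and $\bar\Delta/T$ tend to zero.

\section{Fourth moment of the Fermi velocity}

Let $c_j=\langle\cos jk_1\rangle$. Then
\begin{equation}
\kappa=\frac{3-4c_2+c_4}{2(1-c_2)^2},
\end{equation}
and therefore
\begin{equation}
\kappa<2\iff c_4<(1-2c_2)^2,\qquad
\kappa<\tfrac53\iff8c_2+3c_4<1+10c_2^2 .
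\label{cond}
\end{equation}
Write $c_j=M_j/M_0$, where $M_j=\pi\int_0^\pi N_2(m-\cos\theta)\cos j\theta\,d\theta$. By Eq.~(\ref{K}), $\pi^2N_2(E)$ equals $\ln(8/|E|)$ plus a remainder between $0$ and $0.185$, for $|E|\le2$. The remainder can only raise $M_0$. It raises $M_j$, $j\ge1$, by at most $0.185/\pi<0.059$.

For $m=\cos\theta_0\le1$, all $\theta$ have $|E|\le2$, and
\begin{equation}
\ln\frac8{|m-\cos\theta|}=\ln16+2\sum_{j\ge1}\frac{\cos j\theta_0\cos j\theta}{j}.
\end{equation}
Thus $M_0\ge\ln16$ and $M_j\le\cos(j\theta_0)/j+0.059$. This gives $c_2<0.21$ and $c_4<0.112$, so that $\kappa<2$. For $m\le0.8$ we have $\cos2\theta_0\le0.28$ and $c_2<0.072$. Then $8c_2+3c_4<0.92$, and $\kappa<5/3$.

For $1<m=\cosh\beta<1.31$, we have $\beta<0.769$ and
\begin{equation}
\ln\frac8{m-\cos\theta}=\ln16-\beta+2\sum_{j\ge1}\frac{e^{-j\beta}\cos j\theta}{j}.
\end{equation}
We must now remove the interval $\pi-\delta<\theta<\pi$, on which $E>2$ and $N_2=0$. Its length satisfies $\sin(\delta/2)=\sinh(\beta/2)$, which gives $\delta\le1.06\beta$ and $\delta<0.81$. On this interval the logarithm lies between $0$ and $\ln4$. Hence
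\begin{equation}
M_0\ge\ln16-1.47\beta\ge\max(1.64,\;e^{-\beta}\ln16).
\end{equation}
The negative parts of $\cos2\theta$ and $\cos4\theta$ on this interval have areas below $0.001$ and $1/2$, respectively. Removing it therefore raises $M_2$ by less than $0.001$, and $M_4$ by less than $(\ln4)/2\pi<0.221$. Altogether,
\begin{equation}
c_2\le\frac1{2\ln16}+\frac{0.060}{1.64}<0.22,\qquad
c_4\le\frac1{4\ln16}+\frac{0.280}{1.64}<0.27 .
\end{equation}
Since $(1-0.44)^2>0.31$, Eq.~(\ref{cond}) gives $\kappa<2$.

\begin{thebibliography}{99}
\bibitem{FF} P. Fulde and R. A. Ferrell, Phys. Rev. {\bf 135}, A550 (1964).
\bibitem{LO} A. I. Larkin and Y. N. Ovchinnikov, Sov. Phys. JETP {\bf 20}, 762 (1965).
\bibitem{Matsuda} Y. Matsuda and H. Shimahara, J. Phys. Soc. Jpn. {\bf 76}, 051005 (2007).
\bibitem{Mayaffre} H. Mayaffre {\it et al.}, Nat. Phys. {\bf 10}, 928 (2014).
\bibitem{Shimahara98} H. Shimahara, J. Phys. Soc. Jpn. {\bf 67}, 1872 (1998).
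\bibitem{Ohashi} Y. Ohashi, J. Phys. Soc. Jpn. {\bf 71}, 2625 (2002).
\bibitem{Radzihovsky} L. Radzihovsky and A. Vishwanath, Phys. Rev. Lett. {\bf 103}, 010404 (2009).
\bibitem{Zdybel} P. Zdybel, M. Homenda, A. Chlebicki, and P. Jakubczyk, Phys. Rev. A {\bf 104}, 063317 (2021).
\bibitem{Partridge} G. B. Partridge, W. Li, R. I. Kamar, Y. Liao, and R. G. Hulet, Science {\bf 311}, 503 (2006).
\bibitem{Shin} Y. Shin, C. H. Schunck, A. Schirotzek, and W. Ketterle, Nature (London) {\bf 451}, 689 (2008).
\bibitem{Koponen} T. K. Koponen, T. Paananen, J.-P. Martikainen, and P. T\"orm\"a, Phys. Rev. Lett. {\bf 99}, 120403 (2007).
\bibitem{Loh} Y. L. Loh and N. Trivedi, Phys. Rev. Lett. {\bf 104}, 165302 (2010).
\bibitem{Rosenberg} P. Rosenberg, S. Chiesa, and S. Zhang, arXiv:1411.6967.
\bibitem{KO} T. Kawamura and Y. Ohashi, Phys. Rev. A {\bf 106}, 033320 (2022); arXiv:2206.13781.
\bibitem{NSR} P. Nozi\`eres and S. Schmitt-Rink, J. Low Temp. Phys. {\bf 59}, 195 (1985).
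\bibitem{Pirolo} F. Pirolo, L. Pisani, and P. Pieri, arXiv:2607.28335.
\bibitem{Sun} L. Sun, Y. Wu, C. Li, J. Wu, P. Chen, K. Zhang, D. Yuan, and Q. Chen, arXiv:2612.30392.
\bibitem{SaintJames} D. Saint-James, G. Sarma, and E. J. Thomas, {\it Type II Superconductivity} (Pergamon, Oxford, 1969).
\bibitem{Buzdin} A. I. Buzdin and H. Kachkachi, Phys. Lett. A {\bf 225}, 341 (1997).
\bibitem{Houzet} M. Houzet, Y. Meurdesoif, O. Coste, and A. Buzdin, Physica C {\bf 316}, 89 (1999).
\bibitem{Combescot} R. Combescot and C. Mora, Eur. Phys. J. B {\bf 28}, 397 (2002).
\bibitem{Denisov} D. Denisov, A. Buzdin, and H. Shimahara, Phys. Rev. B {\bf 79}, 064506 (2009).
\bibitem{Shimahara94} H. Shimahara, Phys. Rev. B {\bf 50}, 12760 (1994).
\bibitem{Sarma} G. Sarma, J. Phys. Chem. Solids {\bf 24}, 1029 (1963).
\bibitem{Maki} K. Maki and T. Tsuneto, Prog. Theor. Phys. {\bf 31}, 945 (1964).
\bibitem{Lemm} M. Lemm and B. Roos, arXiv:2610.38961.
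\bibitem{Watson} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, Cambridge, 1944), Sec.~5.11.
\bibitem{Feller} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, New York, 1971), Sec.~V.9.
\bibitem{Dalidovich} D. Dalidovich and K. Yang, Phys. Rev. Lett. {\bf 93}, 247002 (2004).
\end{thebibliography}
\end{document}
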